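\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\otimes}
\newcommand{\LL}{\mathcal L}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\V}{\mathrm V}
\newcommand{\qb}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}
\newcommand{\qf}[1]{\left({#1}\right)_q!}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utv}{Statement}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Infinite fusion products and the Verlinde algebra]
{Infinite fusion products and the Verlinde algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Feigin and E.~Feigin proved that an infinite fusion product of
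$\slt$-modules is an integrable $\slth$-module $L^D$ whose multiplicities are
given by the Verlinde algebra. We give a short proof of this theorem, including
its graded form, starting from textbook facts about $\slth$. It uses no defining
relations of fusion products and no theory of Demazure modules. The character
formula and the basis of $L^D$ are obtained as supplements.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a new proof of the main theorem of \cite{FF2}, which builds
integrable $\slth$-modules out of fusion products and decomposes them into
irreducibles. We begin with the definitions.

Write $X_i=X\T t^i$ for $X\in\slt=\langle e,h,f\rangle$. Let $\C^a(z)$ be the
irreducible $a$-dimensional $\slt$-module, with $X_i\in\slt[t]$ acting as
$z^iX$. For distinct points $z_1,\dots,z_n$, Lagrange interpolation shows that
$\C^{a_1}(z_1)\T\dots\T\C^{a_n}(z_n)$ is generated by the product of the lowest
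vectors. The $t$-degree on $U(\slt[t])$ therefore filters this module. The
associated graded module is the \emph{fusion product} $\C^{a_1}*\dots*\C^{a_n}$
of \cite{FL1}; it has dimension $\prod a_i$. (The product of the highest vectors
generates the same $\slt$-submodule, and so gives the same filtration.)

Let $L_{l,k}$, $0\le l\le k$, be the irreducible integrable $\slth$-module of
level $k$ and highest weight $l$. In our convention its highest vector is killed
by $e_0$ and by all $X_i$ with $i>0$. Put $\LL=L_{0,1}\oplus L_{1,1}$, and let
$v(m)\in\LL$ be the extremal vector of weight ($h_0$-eigenvalue) $m\in\Z$. We
grade $\LL$ so that $v(m)$ has degree $m^2/4$ and $X_i$ lowers the degree by $i$.
The character of a homogeneous subspace of $\LL^{\T k}$ is the trace of
$x^{h_0}q^{\deg}$.

Fix $k\ge1$ and an unordered collection $A=(a_1,\dots,a_n)$ with
$1\le a_i\le k+1$. It is encoded by $D=(d_1,\dots,d_{k+1})$, where
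$d_j=\#\{i:a_i=j\}$. Set
\[
b_j=\#\{i:a_i>j\},\qquad w_A=v(-b_1)\T\dots\T v(-b_k),\qquad
M^A=U(\slt[t])w_A,
\]
and let $p(A)$ be the number of odd $b_j$. Entries equal to $1$ play no role.
Let $A_s$ be $A$ with $2s$ further entries $k+1$.

Finally, let $\pi_a=(x^a-x^{-a})/(x-x^{-1})$ be the character of $\C^a$. The
Verlinde algebra $\V_{k+1}$ is the quotient of the ring
$\bigoplus_{a\ge1}\Z\pi_a$ by the ideal $(\pi_{k+2})$. It has the basis
$\pi_1,\dots,\pi_{k+1}$. Define the numbers $c_{i,D}$ by
\[
\pi_{a_1}\cdots\pi_{a_n}=c_{1,D}\pi_1+\dots+c_{k+1,D}\pi_{k+1}
\quad\text{in }\V_{k+1}.
\]

\begin{main}[\cite{FF2}]\leavevmode
\begin{enumerate}
\item[a)] $M^A\cong\C^{a_1}*\dots*\C^{a_n}$ for every choice of the points $z_i$.
\item[b)] $M^A\subset M^{A_1}\subset M^{A_2}\subset\cdots$. The union, denoted
$L^D$ or $L(A)$, is an integrable $\slth$-module of level $k$, generated by any
one of the vectors $w_{A_s}$. For $A=(l+1)$ it is $L_{l,k}$.
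\item[c)] $L^D\cong\bigoplus_{l=0}^kM_{l+1}\T L_{l,k}$, where $M_i$ is a graded
space of dimension $c_{i,D}$.
\item[d)] Let $2\le a_1\le\dots\le a_n$, $n\ge2$, and $r=\#\{i\ge2:a_i=a_2\}$. Put
\[
A'=(a_2-a_1+1,a_3,\dots,a_n),\qquad A''=(a_1-1,a_2+1,a_3,\dots,a_n).
\]
Then $\ch L(A)=\ch L(A')+q^{r/2}\ch L(A'')$ if $a_2\le k$, and
$\ch L(A)=\ch L(A')$ if $a_2=k+1$. These rules determine the characters of the
spaces $M_i$.
\end{enumerate}
\end{main}

In \cite{FF2}, part a) is Statement 1.1, part b) is Section 3.1, part c) is
Proposition 4.2 and part d) is Theorem 4.1. To compare formulas, replace $t$ by
$t^{-1}$, put $z=x^2$, and multiply our $\ch L(A)$ by $q^{-p(A)/4}$; note that
$p(A')=p(A)$.

Let us describe the proof. Degenerating $\prod(t-z_i)$ to a power of $t$ in an
exterior power maps the fusion product onto $M^A$. One fermionic commutator shows
that $\partial/\partial e_0$ is well defined on $M^A$, and this gives the
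opposite bound on the dimension. It follows that adding an entry $k+1$ to $A$
acts on characters by a \emph{linear} operator independent of $A$. Hence
$\ch L(A)$ is a linear function of $\ch M^A$. So it is enough to check c) on a
basis of the space of characters, and there is a basis for which all the limits
are irreducible.

The original proof starts from the defining relations of fusion products, found
in \cite{FF1}. It continues with a three-case linear independence argument for
fermions, and then constructs exact sequences of $\slt[t]$-modules by means of
dual spaces of symmetric polynomials. The later paper \cite{FF3} takes part c) as
an input. Two other approaches to the finite-dimensional modules have appeared
since. The first goes through the presentations and exact sequences of \cite{CV}
to the Demazure flags of \cite{CSSW}. The second, due to Naoi \cite{N}, works in
all simply laced types; it uses the Demazure character formula and a filtration
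theorem of Joseph that rests on canonical bases. We need none of these tools, and
we do not reprove them. All that we import is listed in Section 2.1.

Several ingredients are known. Exterior powers were used to deform Weyl modules
in \cite{FL2}. The sequence \eqref{seq} is from \cite{FF1}, and Lemma \ref{der}
condenses the idea in \cite{FF2} of following a fermion that only one mode of $e$
can create. Proposition \ref{add} is the rank one case of formulas in \cite{N}
and \cite{DK}, and our operators $T_a$, with their $q$-commutation, are those of
\cite{DK} up to normalization. The basis in Section 4.2 consists of Demazure
characters. Expansions in it are studied in \cite{CSSW}, and are related to
multiplicities in integrable modules in \cite{JM}. Lemma \ref{span} is the
standard argument of \cite{FS}; see also \cite{G}. Our contribution is the route:
a) is proved without relations, c) follows by linearity without d), and the basis
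needs no separate proof of independence.

The plan is as follows.

Section 2 recalls the level one modules and proves a) (Theorem \ref{fusion}).

Section 3 constructs $L^D$ and proves b) (Proposition \ref{limit} and Corollary
\ref{irr}).

Section 4 proves c) (Theorem \ref{Ver}) and d) (Theorem \ref{rec}).

Section 5, which the Main Theorem does not use, derives the character formula
(Theorem \ref{char}) and the basis (Theorem \ref{basis}).

\section{Fermions and fusion products}
\subsection{Level one modules and semi-infinite forms.}
Put $e(z)=\sum_{i\in\Z}e_{-i}z^i$. The following facts are read off from the
lattice realization $\LL=\bigoplus_m\C[h_{-1},h_{-2},\dots]v(m)$ of \cite{FK}, in
which $\tau$ is a translation of the lattice.

\begin{utv}\label{lattice}
$1)$ Vectors of weight $m$ in $\LL$ have degree at least $m^2/4$, and those of
degree $m^2/4$ are the multiples of $v(m)$.

$2)$ $e(z)^2=0$, and $e(z)v(m)=z^{m+1}v(m+2)+\text{higher powers of }z$.

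$3)$ There is an invertible operator $\tau$ on $\LL$ such that
\[
\tau v(m)=v(m-1),\qquad \tau e_i=e_{i+1}\tau,\qquad \tau f_i=f_{i-1}\tau .
\]
It takes weight $m$ and degree $N$ to weight $m-1$ and degree $N-m/2+1/4$.
\end{utv}

We also write $\tau$ for $\tau^{\T k}$. The module $\LL^{\T k}$ is integrable,
and each of its graded submodules is a direct sum of modules $L_{l,k}$ with
shifted gradings \cite[Theorem 10.7]{K}. The Weyl group operators
\[
\sigma_1=\exp(f_0)\exp(-e_0)\exp(f_0),\qquad
\sigma_0=\exp(e_{-1})\exp(-f_1)\exp(e_{-1})
\]
act diagonally on $\LL^{\T k}$ and preserve its submodules. They send $v(m)$ to
nonzero multiples of $v(-m)$ and $v(2-m)$ respectively \cite[\S3.8]{K}.

Put $R=\C[e_0,e_1,\dots]$. By Statement \ref{lattice}, $f_i$ ($i\ge0$) and $h_i$
($i>0$) kill $w_A$. Hence
\[
M^A=Rw_A .
\]
Also, $v(0)$ has degree $0$ and is killed by $\slt[t]$. So the graded module $M^A$
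does not depend on $k$, as long as $k+1\ge\max a_i$. We write $\chi_A(x)=\ch M^A$.

Let $u_+,u_-$ be the standard basis of $\C^2$, with $eu_-=u_+$. Put
$\psi_i=u_+t^i$ and $\phi_i=u_-t^i$. Let $F$ be the span of the semi-infinite
wedges that contain all $\psi_i,\phi_i$ with $i\gg0$ and none with $i\ll0$. It is
an integrable $\slth$-module of level one (see \cite[Lecture 9]{KR}). Each
$\xi\in\C^2[t,t^{-1}]$ acts on $F$ by exterior multiplication, and $[X_i,\xi]$ is
multiplication by $t^iX\xi$.

Let $|i,j\rangle$ be the wedge of $\psi_i,\psi_{i+1},\dots$ and
$\phi_j,\phi_{j+1},\dots$. The vectors $|i,i\rangle$ and $|i,i+1\rangle$ are
highest vectors, and
\[
e_{i-j-1}|i,j\rangle=\pm|i-1,j+1\rangle,\qquad
f_{j-i-1}|i,j\rangle=\pm|i+1,j-1\rangle .
\]
Thus $|i,j\rangle$ generates a copy of $L_{0,1}$ or $L_{1,1}$, in which it is a
multiple of $v(j-i)$.

\subsection{The dimension of $M^A$.}
\begin{lem}\label{onto}
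The $\slt[t]$-module $\C^{a_1}*\dots*\C^{a_n}$ maps onto $M^A$, the cyclic vector
going to $w_A$.
\end{lem}
\begin{proof}
For monic polynomials $Q_1,\dots,Q_k$ of degrees $b_1,\dots,b_k$, consider the
following $\slt[t]$-module and vector:
\[
\bigotimes_{j=1}^k\Lambda^{b_j}\bigl(\C^2\T\C[t]/(Q_j)\bigr),\qquad
w=\bigotimes_{j=1}^k u_-\wedge u_-t\wedge\dots\wedge u_-t^{b_j-1}.
\]
Call this module $E_0$ when $Q_j=t^{b_j}$, and $E_Z$ when
$Q_j=\prod_{i:\,a_i>j}(t-z_i)$. The monomials $u_\pm t^i$, $0\le i<b_j$, identify
the two as vector spaces graded by $t$-degree. In $E_0$ the operator $X_i$ is
homogeneous of $t$-degree $i$. In $E_Z$ it is the same operator plus terms of
smaller degree. So if an element of $U(\slt[t])$ kills $w\in E_Z$, then its
component of top $t$-degree kills $w\in E_0$.

By the Chinese remainder theorem, the $j$-th factor of $E_Z$ is
$\Lambda^{b_j}\bigl(\bigoplus_{i:\,a_i>j}\C^2(z_i)\bigr)$. It contains the
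submodule $\bigotimes_{i:\,a_i>j}\C^2(z_i)$, and its space of weight $-b_j$ is the
line spanned by the product of the lowest vectors. Hence, up to a scalar, $w$ is
the product of the lowest vectors in
\[
\bigotimes_i\C^{a_i}(z_i)\subset\bigotimes_i\C^2(z_i)^{\T(a_i-1)}\subset E_Z .
\]
By definition, the fusion product is then the quotient of $U(\slt[t])$ by the span
of the top components above. So it maps onto $U(\slt[t])w\subset E_0$.

Finally, $|0,0\rangle$ is killed by $\slt[t]$ and by multiplication by $\C^2[t]$.
Therefore
\[
\xi_1\wedge\dots\wedge\xi_b\mapsto(t^{-b}\xi_1)\cdots(t^{-b}\xi_b)|0,0\rangle
\]
is an $\slt[t]$-homomorphism $\Lambda^b(\C^2\T\C[t]/(t^b))\to F$. The tensor
product of these maps sends $w\in E_0$ to $\pm\bigotimes_j|0,-b_j\rangle$, which
is a copy of $w_A$.
\end{proof}

\begin{lem}\label{der}
Let $b\ge1$ and $P\in R$. If $Pv(-b)=0$, then
$\frac{\partial P}{\partial e_0}v(1-b)=0$.
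\end{lem}
\begin{proof}
On $F$ we have $[e_j,\phi_{-1}]=\psi_{j-1}$ and $[e_j,\psi_i]=0$. Hence
\[
P\phi_{-1}-\phi_{-1}P=\sum_{j\ge0}\frac{\partial P}{\partial e_j}\,\psi_{j-1}.
\]
Apply this to $|0,-b\rangle$, which is killed by $P$, by $\phi_{-1}$ and by all
$\psi_i$ with $i\ge0$. What remains is
$\frac{\partial P}{\partial e_0}|{-1},-b\rangle=0$.
\end{proof}

\begin{theorem}\label{fusion}
$M^A\cong\C^{a_1}*\dots*\C^{a_n}$. Moreover, let $A=(B,a)$, where $a\ge2$ is the
largest entry of $A$ and occurs $b$ times in $A$. Then
\begin{equation}\label{step}
\chi_{B,a}(x)=q^{(a-1)/4}x^{1-a}\chi_B(q^{-1/2}x)+q^{(2b-1)/4}x\,\chi_{B,a-1}(x).
\end{equation}
\end{theorem}
\begin{proof}
We use induction on $\sum(a_i-1)$; the case where all $a_i=1$ is trivial. Take
$k=a-1$, so that $b_k=b$. Then $w_A=\tau w_B$, and $w_{B,a-1}$ is $w_A$ with its
last factor $v(-b)$ replaced by $v(1-b)$.

By Lemma \ref{der}, $Pv(-b)\mapsto\frac{\partial P}{\partial e_0}v(1-b)$ is a
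well defined linear map on $Rv(-b)$. Let $\delta$ be this map, applied to the last
factor of $\LL^{\T(k-1)}\T Rv(-b)$. Each $e_i$ acts on a tensor product as the sum
of its actions on the factors, so the chain rule gives
\[
\delta(Pw_A)=\frac{\partial P}{\partial e_0}\,w_{B,a-1}\qquad(P\in R).
\]
Thus $\delta$ maps $M^A$ onto $M^{B,a-1}$, and it kills the subspace
$\tau M^B=\C[e_1,e_2,\dots]w_A$. By induction,
\[
\dim M^A\ge\dim M^B+\dim M^{B,a-1}=\prod a_i .
\]
So the surjection of Lemma \ref{onto} is an isomorphism, and the sequence of vector
spaces
\begin{equation}\label{seq}
0\longrightarrow M^B\overset{\tau}{\longrightarrow}M^A
\overset{\delta}{\longrightarrow}M^{B,a-1}\longrightarrow0
\end{equation}
is exact. The map $\tau$ takes weight $m$ and degree $N$ to weight $m-k$ and
degree $N-m/2+k/4$. The map $\delta$ lowers the weight by $1$ and the degree by
$(b^2-(b-1)^2)/4$. This gives \eqref{step}.
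\end{proof}

\section{The $\slth$-modules $L^D$}
\begin{prop}\label{limit}
$M^{A_s}\subset M^{A_{s+1}}$, and $L^D=\bigcup_sM^{A_s}$ is the
$\slth$-submodule of $\LL^{\T k}$ generated by any one of the vectors $w_{A_s}$.
\end{prop}
\begin{proof}
Let $A^+=(A,k+1)$. Since $\tau w_A=w_{A^+}$, we have $\tau M^A\subset M^{A^+}$.
Applying $\sigma_1$ to the equality $M^A=Rw_A$ gives
\[
M^A=\C[f_0,f_1,\dots]\bigl(v(b_1)\T\dots\T v(b_k)\bigr),
\]
so $\tau^{-1}M^A\subset M^{A^+}$ as well. Therefore
\[
M^A\subset\tau M^{A^+}\subset M^{A_1}.
\]
The middle space is stable under $f_{-1}=\tau f_0\tau^{-1}$. The same holds with
$A_s$ in place of $A$. Hence $L^D$ is stable under $\slt[t]$ and $f_{-1}$, which
generate $\slth$. Finally, $\sigma_1\sigma_0w_{A_s}$ is a nonzero multiple of
$w_{A_{s+1}}$, so all the $w_{A_s}$ generate the same submodule.
\end{proof}

We normalize $\ch L_{l,k}$ by placing the highest vector in degree $0$.

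\begin{cor}\label{irr}
Let $A$ consist of one entry $i+1$, $0\le i\le k$, and $j$ further entries $k+1$.
Then $p=p(A)$ equals $i$ for even $j$ and $k-i$ for odd $j$, and
\[
L(A)\cong L_{p,k},\qquad \ch L(A)=q^{p/4}\ch L_{p,k},\qquad
\pi_{i+1}\pi_{k+1}^j=\pi_{p+1}\ \text{ in }\V_{k+1}.
\]
\end{cor}
\begin{proof}
Here $w_A=v(-j-1)^{\T i}\T v(-j)^{\T(k-i)}$. The reflections $m\mapsto-m$ and
$m\mapsto2-m$ preserve parity, and a suitable product of them takes $\{-j-1,-j\}$
to $\{0,1\}$. So $L(A)$ is generated by a product of $p$ vectors $v(1)$ and $k-p$
vectors $v(0)$. This is a highest vector of weight $p$ and degree $p/4$. The last
formula follows by induction on $j$ from the identity
$\pi_{k+1}\pi_{i+1}-\pi_{k+2}\pi_i=\pi_{k-i+1}$.
\end{proof}

\section{Irreducible components of $L^D$. Verlinde numbers.}
\subsection{Adding a factor is a linear operation.}
Let $S$ be the space of Laurent polynomials $g(x)$ over $\Z[q^{\pm1/4}]$ such that
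$g(x)=g(x^{-1})$. The graded pieces of $M^A$ are $\slt$-modules, so
$\chi_A\in S$. Define $\Z[q^{\pm1/4}]$-linear operators on $S$ by
\[
(T_ag)(x)=q^{(a-1)/4}\,\frac{x^ag(q^{1/2}x)-x^{-a}g(q^{-1/2}x)}{x-x^{-1}} .
\]

\begin{prop}\label{add}
If no entry of $B$ exceeds $a$, then $\chi_{B,a}=T_a\chi_B$.
\end{prop}
\begin{proof}
For $a=1$ both sides equal $1$. For $a\ge2$, formula \eqref{step} shows that
\[
x^{-1}\chi_{B,a}(x)-q^{(a-1)/4}x^{-a}\chi_B(q^{-1/2}x)
\]
is invariant under $x\mapsto x^{-1}$. So it equals
$x\chi_{B,a}(x)-q^{(a-1)/4}x^a\chi_B(q^{1/2}x)$. Now solve for $\chi_{B,a}$.
\end{proof}

In particular, we have the coefficientwise limit
\begin{equation}\label{lim}
\ch L(A)=\lim_{s\to\infty}T_{k+1}^{2s}\,\chi_A .
\end{equation}

\subsection{The multiplicities.}
\begin{theorem}\label{Ver}
In the decomposition $L^D\cong\bigoplus_{l=0}^kM_{l+1}\T L_{l,k}$ one has
$\dim M_i=c_{i,D}$.
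\end{theorem}
\begin{proof}
For $m=jk+i\ge0$, $0\le i<k$, let $C_m$ be the collection of Corollary \ref{irr}.
The highest power of $x$ in $\chi_{C_m}$ is $x^m$, and its coefficient is a power
of $q^{1/4}$. Hence the $\chi_{C_m}$ form a basis of $S$, and there is a finite
expansion
\begin{equation}\label{exp}
\chi_A=\sum_mg_m(q)\,\chi_{C_m},\qquad g_m\in\Z[q^{\pm1/4}].
\end{equation}
By \eqref{lim} and Corollary \ref{irr},
\[
\ch L^D=\sum_mg_m(q)\,q^{p(C_m)/4}\ch L_{p(C_m),k}.
\]
The series $\ch L_{l,k}=\pi_{l+1}+O(q)$ are linearly independent over Laurent
series in $q^{1/4}$. Therefore
\[
\ch M_{l+1}=q^{l/4}\sum_{m:\,p(C_m)=l}g_m(q).
\]
Now put $q=1$ in \eqref{exp}. The character of a fusion product becomes the
product of the characters of its factors. So, by Corollary \ref{irr}, in
$\V_{k+1}$ we have
\[
\pi_{a_1}\cdots\pi_{a_n}=\sum_mg_m(1)\,\pi_{p(C_m)+1}
=\sum_{l=0}^k(\dim M_{l+1})\,\pi_{l+1}.\qedhere
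\]
\end{proof}

\subsection{The recurrence.}
\begin{lem}\label{TT}
The operator $T_cT_a-q^{1/2}T_{c+1}T_{a-1}$ is multiplication by
$q^{(c-a)/4}\pi_{c-a+1}=T_{c-a+1}1$. In particular,
$T_cT_{c+1}=q^{1/2}T_{c+1}T_c$.
\end{lem}
\begin{proof}
Write $\kappa=q^{1/2}$ and $[y]=y-y^{-1}$. By definition,
\begin{multline*}
q^{-(a+c-2)/4}[x]\,T_cT_ag=
\kappa^a\left(\frac{x^{a+c}g(\kappa^2x)}{[\kappa x]}
+\frac{x^{-a-c}g(x/\kappa^2)}{[x/\kappa]}\right)\\
-\kappa^{-a}\left(\frac{x^{c-a}}{[\kappa x]}
+\frac{x^{a-c}}{[x/\kappa]}\right)g(x).
\end{multline*}
Subtract $\kappa$ times the same expression for $(c+1,a-1)$. The first brackets
cancel, and $g(x)$ is left with the coefficient
\[
\kappa^{-a}\left(x^{c-a}\,\frac{\kappa^2x^2-1}{[\kappa x]}
+x^{a-c}\,\frac{\kappa^2x^{-2}-1}{[x/\kappa]}\right)=\kappa^{1-a}[x^{c-a+1}].
\]
This is the first claim. For the second, take $a=c+1$ and use $\pi_0=0$.
\end{proof}

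\begin{theorem}\label{rec}
Part {\rm d)} of the Main Theorem holds.
\end{theorem}
\begin{proof}
If $a_2=k+1$, then Corollary \ref{irr} applies to both $A$ and $A'$, with the same
$p$. Let $a_2\le k$. By Proposition \ref{add} and Lemma \ref{TT},
\[
\chi_A=T_{a_n}\cdots T_{a_1}1
=T_{a_n}\cdots T_{a_3}\bigl(T_{a_2-a_1+1}1+q^{1/2}T_{a_2+1}T_{a_1-1}1\bigr).
\]
The first term is $\chi_{A'}$. To put the indices of the second term in order, move
$T_{a_2+1}$ to the left through the $r-1$ remaining operators $T_{a_2}$. Each move
gives a factor $q^{1/2}$, so
\[
\chi_A=\chi_{A'}+q^{r/2}\chi_{A''}.
\]
Replacing $A$ by $A_s$ does not change $r$, and we let $s\to\infty$.

The product of the entries is smaller for $A'$ and $A''$ than for $A$. So,
deleting entries $1$ as they appear, we reach collections with at most one entry
in finitely many steps. These are covered by Corollary \ref{irr}.
\end{proof}

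By complete reducibility, the two rules give isomorphisms
$L(A)\cong L(A')\oplus L(A'')$ and $L(A)\cong L(A')$ respectively. The Main
Theorem is proved.

\section{Characters. Bases.}
We now derive the two remaining theorems about $L^D$ in \cite{FF2}, Theorems 5.1
and 3.1 there. Put $\qf{j}=\prod_{i=1}^j(1-q^i)$ and
$(\infty)_q=\prod_{i\ge1}(1-q^i)$, with $1/\qf{j}=0$ for $j<0$. For $m\in\Z^k$ put
\[
\theta(m)=x^{m_1+\dots+m_k}\,q^{(m_1^2+\dots+m_k^2)/4}.
\]

\subsection{The character of $L^D$.}
\begin{theorem}\label{char}
\[
\ch L^D=\frac1{(\infty)_q}\sum_{\substack{m\in\Z^k\\ m_j\equiv b_j\ (2)}}
\frac{\theta(m)}{\prod_{j=1}^{k-1}\qf{\frac{m_{j+1}-m_j+d_{j+1}}2}} .
\]
\end{theorem}
\begin{proof}
We first prove the finite formula of \cite{FF1}:
\begin{equation}\label{fin}
\chi_A=\sum_{\nu_1,\dots,\nu_k\ge0}\theta(m)
\prod_{j=1}^k\qb{d_{j+1}+\nu_{j+1}}{\nu_j},\qquad m_j=2\nu_j-b_j,\quad\nu_{k+1}=0.
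\end{equation}
If $b_k=0$, then $\nu_k=0$ and the sum reduces to the one for $k-1$; for $k=0$ it
equals $1$. So it suffices to check that the sum satisfies \eqref{step} when
$A=(B,k+1)$. Split the last factor as
\[
\qb{b_k}{\nu_k}=\qb{b_k-1}{\nu_k}+q^{b_k-\nu_k}\qb{b_k-1}{\nu_k-1}.
\]
The first term gives the binomial coefficients of the sum for $B$, in which every
$m_j$ is larger by $1$. The substitution $x\mapsto q^{-1/2}x$ and the factor
$q^{k/4}x^{-k}$ turn $\theta(m_1+1,\dots,m_k+1)$ into $\theta(m)$, as required.
The second term gives the binomial coefficients of the sum for $(B,k)$, in which
$\nu_k$ and $m_k$ are smaller by $1$. Here
\[
q^{b_k-\nu_k}\theta(m)=q^{(2b_k-1)/4}x\,\theta(m_1,\dots,m_{k-1},m_k-1).
\]
This proves \eqref{fin}.

Now replace $A$ by $A_s$ and keep $m$ fixed, so that $\nu_1,\dots,\nu_k$ increase
by $s$. As $s\to\infty$, the last binomial coefficient tends to $1/(\infty)_q$.
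For $j<k$, the $j$-th one tends to $1/\qf{d_{j+1}+\nu_{j+1}-\nu_j}$, and
$d_{j+1}+\nu_{j+1}-\nu_j=(m_{j+1}-m_j+d_{j+1})/2$. Only finitely many $m$
contribute to each power of $q$, so the limit can be taken term by term.
\end{proof}

\subsection{A basis of $L^D$.}
Let $e^a(i)$ be the coefficient of $z^i$ in $e(z)^a$, and put
$\gamma_a=a-b_1-\dots-b_a$. Since $e(z)^2=0$ on $\LL$, the operator $e(z)^a/a!$ on
$\LL^{\T k}$ is the sum over all ways of applying $e(z)$ to $a$ distinct factors.
By Statement \ref{lattice},
\begin{equation}\label{low}
e(z)^{k+1}=0,\qquad e^a(i)w_A=0\ \text{ for }i<\gamma_a,\qquad
e^k(\gamma_k-2k)w_{A_1}=k!\,w_A .
\end{equation}
Let $\mathcal B_A$ be the family of vectors
\begin{equation}\label{mon}
\prod_{j=1}^le^{\mu_j}\bigl(\gamma_{\mu_j}+2(j-1)\mu_j+\rho_j\bigr)\,w_A .
\end{equation}
It is indexed by the partitions $k\ge\mu_1\ge\dots\ge\mu_l\ge1$, $l\ge0$, together
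with integers $\rho_j\ge0$ such that $\rho_j\le\rho_{j+1}$ whenever
$\mu_j=\mu_{j+1}$.

Passing from $A$ to $A_1$ lowers $\gamma_a$ by $2a$. So, by \eqref{low}, prefixing
$k$ to $\mu$ and $0$ to $\rho$ embeds $\mathcal B_A$ in
$(k!)^{-1}\mathcal B_{A_1}$. Let $\mathcal B$ be the increasing union of the
indexed families $(k!)^{-s}\mathcal B_{A_s}$.

\begin{lem}\label{span}
$\mathcal B_A$ spans $\C[e_i:i\in\Z]\,w_A$.
\end{lem}
\begin{proof}
Let $\eta$ be a nonzero functional on this space, supported in one degree and one
weight, say $2N-\sum b_j$. We must find a vector \eqref{mon} on which $\eta$ does
not vanish. For a partition $\mu$ of $N$ consider the Laurent polynomial
\[
G_\mu=\eta\bigl(e(y_1)^{\mu_1}\cdots e(y_l)^{\mu_l}w_A\bigr).
\]
It is nonzero for $\mu=(1,\dots,1)$. Take the lexicographically largest $\mu$ with
$G_\mu\ne0$. By \eqref{low}, $\mu_1\le k$.

Fix $i<l$ and put $N'=\mu_{i+1}+\dots+\mu_l$. By the maximality of $\mu$,
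\[
\eta\bigl(e(y_1)^{\mu_1}\cdots e(y_i)^{\mu_i}e(\zeta_1)\cdots e(\zeta_{N'})w_A\bigr)
\]
vanishes at $\zeta_1=y_i$. So does its derivative in $\zeta_1$, because
$(\mu_i+1)e(y)^{\mu_i}e'(y)$ is the derivative of $e(y)^{\mu_i+1}$. By symmetry it
is divisible by $\prod_s(\zeta_s-y_i)^2$. Specializing the $\zeta_s$ to
$y_{i+1},\dots,y_l$, and using \eqref{low}, we obtain
\[
G_\mu=g(y_1,\dots,y_l)\prod_jy_j^{\gamma_{\mu_j}}\prod_{i<j}(y_j-y_i)^{2\mu_j}.
\]
Here $g\ne0$ is a polynomial, symmetric in $y_j,y_{j+1}$ whenever
$\mu_j=\mu_{j+1}$. Let $\prod y_j^{\rho_j}$ be its leading monomial in the
lexicographic order with $y_l>\dots>y_1$. Then $(\mu,\rho)$ is an allowed index,
and the value of $\eta$ on \eqref{mon} is the leading coefficient of $G_\mu$.
\end{proof}

\begin{theorem}\label{basis}
$\mathcal B$ is a basis of $L^D$.
\end{theorem}
\begin{proof}
By Lemma \ref{span}, the span of $\mathcal B_{A_s}$ contains $M^{A_s}$. So
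$\mathcal B$ spans $L^D$, and it remains to count. Put $\nu_a=\#\{j:\mu_j\ge a\}$
and $m_a=2\nu_a-b_a$. Since $\sum_j(2j-1)\mu_j=\sum_a\nu_a^2$, the vector
\eqref{mon} has weight $\sum m_a$ and degree $\sum m_a^2/4+\sum\rho_j$. Hence the
generating function of $\mathcal B_A$ is
\[
\sum_{\nu_1\ge\dots\ge\nu_k\ge0}
\frac{\theta(m)}{\qf{\nu_1-\nu_2}\cdots\qf{\nu_{k-1}-\nu_k}\,\qf{\nu_k}},
\]
where $\nu_a-\nu_{a+1}=(m_a-m_{a+1}+d_{a+1})/2$ for $a<k$. Replace $A$ by $A_s$,
let $s\to\infty$, and change $m$ to $-m$. By Theorem \ref{char}, the result is
$\ch L^D$ with $x^{-1}$ in place of $x$, which is $\ch L^D$ itself. So in each
homogeneous component the number of spanning vectors equals the dimension.
\end{proof}

\begin{rem}
Let $l_a$ be the number of factors $e^a(\cdot)$ in \eqref{mon}. The conditions on
$\rho$ say that the arguments of these factors differ by at least $2a$ and are at
least $\gamma_a+2a(l_{a+1}+\dots+l_k)$. In the arXiv text of \cite{FF2} the last
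term is printed as a quadratic expression in $l_{a+1}+\dots+l_k$. The linear term
used here is the one that agrees with the character given there for this family.
\end{rem}

\end{document}
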